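\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sx}{\mathbb S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inter}{int}

\title{The canonical equation of adaptive dynamics in stochastic individual-based models with cyclic and chaotic resident dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In which direction, and how fast, do traits evolve in a community that never comes to rest? We consider $D$ interacting species described by a birth-and-death process with carrying capacity $K$, mutation probability $u_K$ and mutation steps of size $\sigma_K$. The resident attractor may be an equilibrium, a limit cycle, a quasi-periodic torus, a hyperbolic strange attractor or a Lorenz attractor, and it may bifurcate as the traits change. We prove that, in a single limit of large population and rare small mutations, the traits follow a canonical equation on the time scale $1/(Ku_K\sigma_K^2)$, as long as no selection gradient vanishes. The gradient is averaged with respect to the physical (Sinai--Ruelle--Bowen) measure, which demographic noise singles out among all invariant measures. The population size is replaced by a birth-weighted harmonic mean. Earlier derivations from individual-based models required a resident equilibrium. We also obtain Haldane's formula for these communities, from every initial density, and show that invasion implies substitution. In a Rosenzweig--MacArthur system, one evolutionary trajectory first creates the predator--prey cycle and then destroys it.
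\end{abstract}

\section{Introduction}

Interactions between species often keep their population sizes fluctuating, periodically or chaotically. The traits that govern these interactions evolve, and their evolution may in turn create or suppress the fluctuations \cite{Abrams}. To follow this feedback one needs a law of motion for the traits that remains valid away from ecological equilibrium.

At equilibrium, this law is the canonical equation of Dieckmann and Law \cite{DL}: a trait moves at a speed proportional to the population size, to the mutational variance and to the gradient of the invasion fitness. It was derived from an individual-based model by Champagnat and M\'el\'eard \cite{CM} through two successive limits, and by Baar, Bovier and Champagnat \cite{BBC} in a single limit. Champagnat and Hass \cite{CH} treated frequent mutations; see \cite{BK} for a survey. In these derivations the resident densities stay close to a stable equilibrium.

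For fluctuating residents, the biological theory has long been ahead of the proofs. Invasion fitness was defined as a Lyapunov exponent in \cite{MNG,RWM,FG}, and canonical equations with averaged coefficients are in common use \cite{DR}. Approximate fixation probabilities involving the harmonic mean of the population size go back to Ewens \cite{Ewens} and to Otto and Whitlock \cite{OW}. Ripa and Dieckmann \cite{RD} used approximations of this kind to propose a canonical equation for variable environments. The form of our limit equation is therefore the one this literature leads one to expect. The replacement of a resident by a similar mutant has also been studied for infinite populations \cite{GGJP,CG}.

Rigorous results for individual-based models are recent. Esser and Kraut \cite{EsserKraut} considered periodic forcing. Billiard, Mian, Smadi and T\'obi\'as \cite{BMST}, whose paper is our starting point, considered oscillations produced by the interactions themselves. When the residents follow a hyperbolic limit cycle, they determine the probability that one mutant reaches a small macroscopic size. They explore numerically whether the mutant then replaces the resident and whether the oscillations survive, and they recall the underlying question of how traits evolve in such communities.

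We answer this question for rare mutations of small effect. Theorem~\ref{th:main} follows the individual-based process through a diverging number of substitutions, and identifies both the trajectory of the traits and the statistics of the densities along it. To our knowledge, this is the first derivation of the canonical equation from an individual-based model whose residents fluctuate by themselves, even in the periodic case.

There are two difficulties. The first is that a chaotic attractor carries infinitely many invariant measures, for which the averaged selection gradient may have different signs. It is classical that a small diffusive noise selects the Sinai--Ruelle--Bowen (SRB) measure of a hyperbolic attractor \cite{Kifer}. Here, however, the noise lives on a lattice and has size $K^{-1/2}$, while a spreading mutant perturbs the ecology by $\sigma_K$, which can be much larger. An arbitrary perturbation of that size could hold the residents near an unstable cycle. We use the fact that this one depends smoothly on slowly varying frequencies. Starting from Kurtz's strong approximation \cite{Kurtz} (see also \cite{Prodhomme}), we compare the process with a composition of smooth random maps. We then apply the volume and entropy argument developed for deterministic systems in \cite{CCE,CYZ}.

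The second difficulty is that a mutant succeeds with a probability of order $\sigma_K$, whereas our averaging result comes with no rate. We use Kimura's exponential test functions \cite{Kimura} in such a way that the averaging error is relative to the main term. No rate is then needed.

Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the results, Section~\ref{sec:examples} two examples, and Section~\ref{sec:proof} the proofs.

\section{Model}\label{sec:model}

We consider $D$ asexual species, in which every individual carries a real trait. The state of species $i$ is the measure $Z_i^K$ that puts mass $1/K$ at the trait of each of its individuals. We write $X^K=(X_1^K,\dots,X_D^K)$ for the vector of total masses, which we call densities. In a state $(Z_1,\dots,Z_D)$ with densities $x$, an individual of species $i$ with trait $v$ gives birth and dies at the rates
\[
\mathsf b_i(v,x,I_i)\quad\text{and}\quad \mathsf d_i(v,x,I_i),\qquad\text{where}\quad I_i=\sum_{k=1}^D\int c_{ik}(v,w,x)\,Z_k(dw).
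\]
The functions $\mathsf b_i,\mathsf d_i\ge0$ and the vector-valued kernels $c_{ik}$ are of class $\mathcal C^2$. We take $\mathsf b_i$ bounded to rule out explosion. Only the values of the rates on a compact set will matter.

A newborn has the trait $v+\sigma_Kh$ with probability $u_Km_i(v,h)$, for $h\in\{\pm1,\dots,\pm h_0\}$, and otherwise the trait $v$ of its parent. The functions $m_i(\cdot,h)\geq 0$ are bounded and continuous. There is a nonempty set $\mathcal I$ of evolving species, for which $\sum_hm_i(v,h)>0$ for all $v$, and $m_i=0$ for the others. We assume that, for some $\alpha\in(0,1/2]$ and all large $K$,
\begin{equation}\label{eq:scaling}
K^{-1+\alpha}\le\sigma_K\le K^{-\alpha},\qquad \exp(-K^{1-\alpha})\le u_K\le\sigma_KK^{-1-\alpha}.
\end{equation}

The population is \emph{monomorphic} with trait vector $y\in\R^D$ if $Z_i=x_i\delta_{y_i}$ for all $i$. In such a state, let $b_i(y,x)$ and $d_i(y,x)$ be the rates of a resident of species $i$. We assume that they are positive for $x\in(0,\infty)^D$. Without mutation, the large-population limit is
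\begin{equation}\label{eq:ode}
\dot x_i=F_i^y(x):=x_i\big(b_i(y,x)-d_i(y,x)\big),\qquad i=1,\dots,D,
\end{equation}
and we denote its flow by $\phi^y_t$. Let $\rho_i(v;y,x)$ be the birth rate minus the death rate of an individual of species $i$ with trait $v$ in the same state. The instantaneous selection gradient is
\[
g_i(y,x):=\partial_v\rho_i(v;y,x)\big|_{v=y_i}.
\]

\section{Results}\label{sec:results}

Let $\Y\subset\R^D$ be a compact set of trait vectors. Our first assumption says that the community persists.

\medskip\noindent\textbf{(A1)} \emph{There are an open set $O\subset(0,\infty)^D$ and a compact set $U_0\subset O$ such that, for every $y\in\Y$ and every compact $Q\subset O$, the set $\phi_t^y(Q)$ is contained in $O$ for all $t\ge0$, and in $U_0$ for all large $t$.}

\medskip
Let $\cR_y\subset U_0$ be the chain recurrent set of $\phi^y$ in $O$ \cite{Conley}. It is the compact invariant set formed by the points that lie on arbitrarily precise periodic pseudo-orbits in a compact subset of $O$. It carries all invariant probability measures. We write $h_\mu$ for the metric entropy and $\mu(G)$ for $\int G\,d\mu$.

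\medskip\noindent\textbf{(A2)} \emph{For every $y\in\Y$ there is a continuous invariant splitting $\R^D=E^s\oplus E^c$ over $\cR_y$ such that, for some $C,c>0$,
\[
\big\|D\phi^y_t|_{E^s(x)}\big\|\;\max\Big\{1,\big\|(D\phi^y_t|_{E^c(x)})^{-1}\big\|\Big\}\le Ce^{-ct},\qquad x\in\cR_y,\ t\ge0.
\]
Moreover, with $J_t(x):=|\det D\phi_t^y|_{E^c(x)}|$, exactly one $\phi^y$-invariant probability measure $\mu=\mu_y$ on $\cR_y$ satisfies}
\begin{equation}\label{eq:pesin}
h_\mu(\phi_1^y)\ge\mu(\ln J_1).
\end{equation}

Either bundle may be trivial, in which case the corresponding norm is $0$ and the determinant is $1$. The dimensions are only locally constant on $\cR_y$. No uniformity in $y$ is required, so the attractor may bifurcate inside $\Y$. The assumption covers the standard cases.

\begin{proposition}\label{prop:classes}
Under (A1), assumption (A2) holds at $y$ in each of the following cases.
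\begin{enumerate}
\item[(a)] The flow $\phi^y$ has only one invariant probability measure in $O$. Examples are an attracting equilibrium or cycle, hyperbolic or not, and an attracting quasi-periodic torus.
\item[(b)] $\cR_y$ is a finite disjoint union of hyperbolic equilibria, hyperbolic cycles and hyperbolic basic sets, exactly one of which is an attractor.
\item[(c)] $\cR_y$ is a transitive singular hyperbolic attractor, such as the Lorenz attractor.
\end{enumerate}
In cases (b) and (c), $\mu_y$ is the SRB measure of the attractor.
\end{proposition}

The invasion fitness of the trait $v$ is $\mu_y(\rho_i(v;y,\cdot))$. We define its gradient and the effective density of species $i$ by
\begin{equation}\label{eq:coeff}
\bar g_i(y):=\mu_y\big(g_i(y,\cdot)\big),\qquad
N_i^e(y):=\frac{\int b_i(y,x)\,\mu_y(dx)}{\int b_i(y,x)\,x_i^{-1}\,\mu_y(dx)} .
\end{equation}
We shall see that $y\mapsto\mu_y$ is weakly continuous, so that both functions are continuous. As in \cite{BBC}, we stay away from evolutionary singularities.

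\medskip\noindent\textbf{(A3)} \emph{For every $i\in\mathcal I$, the function $\bar g_i$ does not vanish on $\Y$.}

\medskip
The canonical equation is
\begin{equation}\label{eq:CE}
\dot y_i=V_i(y):=N_i^e(y)\sum_{h}m_i(y_i,h)\,h\,\big(h\,\bar g_i(y)\big)^+,\qquad i=1,\dots,D .
\end{equation}
For symmetric mutations it reads $\dot y_i=\frac12\big(\sum_hh^2m_i(y_i,h)\big)N_i^e(y)\,\bar g_i(y)$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:scaling} and (A1)--(A3), and put $\lambda_K:=Ku_K\sigma_K^2$. Let $y_0\in\inter\Y$ and $t_*>0$ be such that no solution of \eqref{eq:CE} started at $y_0$ reaches $\partial\Y$ by time $t_*$. Let the initial population be monomorphic with trait vector $y_0$, with densities in a fixed compact subset of $O$.

Fix $\eta>0$ and a bounded continuous function $G$. With probability tending to $1$ as $K\to\infty$, there is a solution $y(\cdot)$ of \eqref{eq:CE} started at $y_0$ such that, for all $t\le t_*$:
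\begin{enumerate}
\item[(i)] at time $t/\lambda_K$ all species are present, and every individual of species $i$ has a trait within $\eta$ of $y_i(t)$;
\item[(ii)] $\displaystyle\Big|\int_0^tG\big(X^K(s/\lambda_K)\big)\,ds-\int_0^t\mu_{y(s)}(G)\,ds\Big|\le\eta$.
\end{enumerate}
\end{theorem}

The solution is unique if $V$ is Lipschitz, and also if a single species evolves and its speed does not vanish. The theorem then gives uniform convergence in probability to this solution.

For one species at a logistic equilibrium, \eqref{eq:CE} is the equation of \cite{BBC}. That paper assumes $K^{-1/2+\alpha}\ll\sigma_K\ll1$ and $\exp(-K^\alpha)\ll u_K\ll\sigma_K^{1+\alpha}/(K\ln K)$. Up to a change of $\alpha$, the range \eqref{eq:scaling} contains this one whenever $\sigma_K$ is polynomially small. It also allows steps far below the size $K^{-1/2}$ of the demographic fluctuations.

The theorem rests on the following version of Haldane's formula, in which the mutant is followed until its loss or its complete fixation.

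\begin{proposition}\label{prop:haldane}
Assume \eqref{eq:scaling} and (A1)--(A3), and switch off mutations. Fix $i\in\mathcal I$ and an integer $h\ne0$. Start from densities $x$, with all individuals carrying the resident traits $y$, except one individual of species $i$ with trait $y_i+\sigma_Kh$. Let $\pi_K$ be the probability that the resident type of species $i$ dies out before the mutant type. Then
\begin{equation}\label{eq:haldane}
\pi_K=\sigma_K\,\frac{\big(h\,\bar g_i(y)\big)^+}{\mu_y(b_i)}\;\frac{N_i^e(y)}{x_i}+o(\sigma_K).
\end{equation}
Moreover, the probability that both types are still present at time $t>0$ is at most $C t^{-1}\ln K+e^{-cK}$. Both estimates are uniform for $y\in\Y$ and $x$ in compact subsets of $O$.
\end{proposition}

For any $\eps>0$, coexistence beyond the time $K^\eps/\sigma_K$ thus has probability $o(\sigma_K)$: a successful mutant replaces the resident. The initial state enters \eqref{eq:haldane} only through the factor $1/x_i$, even if $x$ lies on an unstable cycle along which the mutant is at a disadvantage.

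\begin{corollary}\label{cor:slow}
One has $N_i^e(y)\le\mu_y(x_ib_i)/\mu_y(b_i)$, with equality only if $x_i$ is constant on the support of $\mu_y$. If $b_i$ or $d_i$ is constant on this support, then $N_i^e(y)$ is the harmonic mean $1/\mu_y(1/x_i)$.
\end{corollary}

Mutants are produced at a rate proportional to $\mu_y(x_ib_i)$. On a cycle, the average of their invasion probability, weighted by the birth rate, is the invasion fitness divided by the mean birth rate \cite[Corollary~3.3]{BMST}. The product of these two quantities would put $\mu_y(x_ib_i)/\mu_y(b_i)$ in the place of $N^e_i$. Corollary~\ref{cor:slow} shows that this overestimates the speed of evolution whenever the species fluctuates. The reason is that many mutants are born near population peaks, where they are least likely to be fixed.

\begin{remark}
The theorem stops before the first zero of a selection gradient, and so says nothing about evolutionary branching. It does not cover chaotic attractors that fail (A2). In particular, we do not know whether (A2) holds for the numerically chaotic attractor of \cite[Section~4.2]{BMST}.
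\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Example 1: Creation and loss of cycles in a Rosenzweig--MacArthur system}

The prey (species $1$) does not evolve. The predator (species $2$) has a trait $v$, inversely proportional to its handling time, with $m_2(v,\pm1)=1/2$. The rates are
\[
\mathsf b_1=\frac32,\qquad \mathsf d_1=\frac{15}{32}x_1+\frac32\int\frac{w}{w+x_1}\,Z_2(dw),\qquad
\mathsf b_2=\frac34\,\frac{vx_1}{v+x_1},\qquad \mathsf d_2=\frac25 .
\]
For $v=4/3$ this is the resident system of \cite[Section~4.1]{BMST}. For $v\in[9/10,2]$ the positive equilibrium has prey density $x_1^\star=8v/(15v-8)$, which is below the prey carrying capacity $16/5$.

This equilibrium is globally asymptotically stable in the open quadrant if $v+2x_1^\star\ge16/5$ \cite{HHW}. Otherwise it is a source, surrounded by a unique cycle that attracts all other positive solutions \cite{Cheng}. The second case occurs exactly when $(15v-16)(5v-8)<0$, that is, for $16/15<v<8/5$.

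The global attractor in the quadrant is the equilibrium, or the disc bounded by the cycle. It depends upper semicontinuously on $v$, because a trapping neighbourhood persists under small changes of $v$ and then contains the new equilibrium or cycle. This gives (A1). Assumption (A2) follows from Proposition~\ref{prop:classes}(a) and (b). (If the cycle were not hyperbolic, the choice $E^s=\{0\}$ would do.) Finally $g_2=\frac34x_1^2/(v+x_1)^2>0$, so (A3) holds, and \eqref{eq:CE} becomes
\[
\dot v=\frac38\;\frac{\mu_v\big(x_1^2/(v+x_1)^2\big)}{\mu_v(1/x_2)} .
\]
The right-hand side is continuous and positive. The solution started at $v=1$ is therefore unique, and it crosses both Hopf bifurcations in finite time. By Theorem~\ref{th:main}(ii), the individual-based community is first at equilibrium, then oscillates while $16/15<v(t)<8/5$, and then returns to equilibrium. The same selective pressure thus first promotes and then dampens the oscillations.

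\subsection{Example 2: Evolution in a chaotic community}

Let $F$ be the Lorenz vector field with its classical parameters. Its attractor is transitive and singular hyperbolic \cite{Tucker,MPP}. Translate $F$ so that a trapping neighbourhood $O$ of the attractor is relatively compact in $(0,\infty)^3$. On $O$, take a large constant death rate $d$ and the birth rates $d+F_i(x)/x_i$. Only species $1$ evolves, with $m_1(v,\pm1)=1/2$. An individual of this species with trait $v$ has the additional birth rate
\[
g(x)\,x_1^{-1}\int(v-w)\,Z_1(dw),
\]
where $g$ is smooth and the term is truncated for large trait differences. The resident flow is the Lorenz flow for every $y$, and $g_1=g$. If its SRB measure $\mu$ satisfies $\mu(g)\neq0$, the trait moves at the constant speed $\mu(g)/(2\mu(1/x_1))$.

Choose $g$ with $\mu(g)>0$ and $g<0$ on some periodic orbit. In the deterministic model with a mutant of step $h$, the total densities follow the Lorenz flow and the mutant frequency solves $\dot p=\sigma_Kh\,g(x)\,p(1-p)$. Started on the periodic orbit, this model always eliminates the mutant $h=1$ and fixes the mutant $h=-1$. From the same densities, Proposition~\ref{prop:haldane} gives a fixation probability of order $\sigma_K$ to the first and $o(\sigma_K)$ to the second.

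\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first show that the densities equidistribute according to $\mu_y$ over short windows, whatever mutants are present (Proposition~\ref{prop:avg}). We then deduce Proposition~\ref{prop:haldane}, and conclude with a law of large numbers over successive mutations. Throughout, $K$ is large, we omit it from the notation, and
\[
L:=(\ln K)^2,\qquad S:=K\sigma\ge K^\alpha .
\]

Fix a compact set $U\subset O$ whose interior contains $U_0$ and the initial densities. There are compact sets $U_1\subset U_2\subset O$ and a time $t_0>0$ such that, for all $y\in\Y$,
\begin{equation}\label{eq:sets}
\phi^y_t(U)\subset\inter U_1,\quad \phi^y_t(U_1)\subset\inter U_2\quad(t\ge0),\qquad \phi_t^y(U_1)\subset\inter U\quad(t\ge t_0).
\end{equation}
Indeed, let $Q$ be compact with $U\subset Q\subset O$. For each $y$ we have $\phi_t^y(Q)\subset\inter U$ for $t$ in some interval $[t_y,2t_y]$. This persists for nearby trait vectors, and extends to all $t\ge t_y$ by iteration. As $\Y$ is compact, the entrance time is uniform and the orbits of $Q$ stay in a compact subset of $O$. Apply this to $Q=U$ and then to $Q=U_1$.

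Fix an integer $R\ge1$. A \emph{cluster around} $y\in\Y$ is a population in which the traits of species $i$ belong to $\{y_i+\sigma j:|j|\le R\}$ for every $i$. It is described by $\xi=(x,p)$, where $p_{ij}$ is the frequency of the type $j$ within species $i$. Thus $p$ belongs to a product $\Sx$ of $D$ simplices. Let $b_{ij}(x,p)$ and $d_{ij}(x,p)$ be the rates of this type, and $\rho_{ij}=b_{ij}-d_{ij}$. Taylor's formula gives, for $x$ in a neighbourhood of $U_2$ and $p\in\Sx$,
\begin{equation}\label{eq:taylor}
\|b_{ij}-b_i(y,\cdot)\|_{\mathcal C^1}+\|d_{ij}-d_i(y,\cdot)\|_{\mathcal C^1}\le C\sigma,\qquad
\rho_{ij}-\rho_{ik}=\sigma(j-k)\,g_i(y,x)+O(\sigma^2).
\end{equation}

Until the proof of Theorem~\ref{th:main} itself, mutations are switched off and $\Xi=(X,P)$ denotes the process started from a cluster $\xi$. \emph{All estimates are uniform in $y\in\Y$ and in the cluster $\xi\in U_1\times\Sx$.} Constants may depend on $R$.

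Up to an error $O(1/K)$, the drift of $\Xi$ is given by the system
\[
\dot x_i=x_i\sum_jp_{ij}\rho_{ij},\qquad \dot p_{ij}=p_{ij}\Big(\rho_{ij}-\sum_kp_{ik}\rho_{ik}\Big).
\]
Denote its flow by $\Phi_t=(\Phi_t^x,\Phi_t^p)$. By \eqref{eq:taylor}, on bounded time intervals,
\begin{equation}\label{eq:C1}
\|\Phi_t-\phi_t^y\times\mathrm{id}\|_{\mathcal C^1}\le C\sigma .
\end{equation}
The jumps of $\Xi$ have size $O(1/K)$ and total rate $O(K)$. The exponential martingale inequality and Gr\"onwall's lemma, used as in \cite[Lemma~5.2]{BMST}, give for each fixed $T$ and some $\eta_0>0$
\begin{equation}\label{eq:lln}
\P\Big(\sup_{t\le T}|\Xi_t-\Phi_t(\xi)|>\eta\Big)\le Ce^{-cK\eta^2},\qquad K^{-1/2}\le\eta\le\eta_0 .
\end{equation}
Apply this with a small fixed $\eta$ on the intervals $[kt_0,(k+2)t_0]$ and use \eqref{eq:sets}. With probability at least $1-e^{-cK}$,
\begin{equation}\label{eq:confine}
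X_t\in U_2\ \text{ for }t\le t_0\quad(X_t\in U_1\text{ if }X_0\in U),\qquad X_t\in U\ \text{ for }t_0\le t\le L .
\end{equation}
This argument only uses that the drift of $X$ is $F^y(X)+O(\sigma)$. It therefore remains valid with mutations, as long as the population is a cluster around $y$.

The first lemma replaces the jump process by smooth random maps with a diffuse initial condition. The error of the Gaussian approximation at one step is absorbed in the noise of the next step. Put $N:=\lfloor(\ln K)^{3/2}\rfloor$.

\begin{lemma}[reduction to random maps]\label{lem:maps}
Fix $T\ge t_0$. There are matrices $\mathsf A(x)$, $x\in U_1$, depending on $y$, uniformly bounded, Lipschitz and invertible, with the following property. Let $\xi=(x,p)\in U\times\Sx$ and
\[
w_0=\big(x+\omega/K,\ (1-1/K)p+\omega'/K\big),
\]
where $(\omega,\omega')$ is uniform on $[0,1]^D\times\Sx$. Let $\gamma_0,\gamma_1,\dots$ be independent standard Gaussian vectors, independent of $w_0$. Define $w_n=(x_n,p_n)$ by
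\begin{equation}\label{eq:maps}
w_{n+1}=f_n(w_n),\qquad f_n(x,p):=\Phi_T(x,p)+K^{-1/2}\big(\mathsf A(x)\gamma_n,0\big).
\end{equation}
Then $\Xi$ and $(w_n)$ can be coupled so that, with probability $1-o(1)$, $|X_{nT}-x_n|\le K^{-1/2}$ for all $n\le N$.
\end{lemma}

The chain is stopped if $x_n$ leaves $U_1$. This cannot happen as long as $|\gamma_n|\le\ln K$.

\begin{proof}
\emph{One step.} Represent the total numbers of births and of deaths in each species as time changes of $2D$ independent Poisson processes. The types of the individuals concerned are drawn with additional randomness. By the Koml\'os--Major--Tusn\'ady theorem \cite[Chapter~7, Corollary~5.3]{EK}, a Poisson process $\Pi$ can be coupled with a Brownian motion $\beta$ so that
\[
\P\Big(\sup_{s\le t}|\Pi(s)-s-\beta(s)|>C\ln t+r\Big)\le Ce^{-cr},\qquad t\ge1,\ r\ge0 .
\]
Let $\varrho:=K^{-1/2}\ln K$. The following statements hold outside an event of probability $O(1/K)$.

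By \eqref{eq:lln}, $|\Xi_t-\Phi_t(\xi)|\le\varrho$ on $[0,T]$. Hence the time changes differ by $O(K(\sigma+\varrho))$ from the deterministic ones computed along $\phi_t^y(x)$. By the Brownian modulus of continuity, the martingale part of $X$ is then
\[
K^{-1/2}\Big(M_t+O\big((\sigma+\varrho)^{1/2}\ln K\big)\Big),
\]
where $M$ is a continuous Gaussian martingale with covariation $\operatorname{diag}\big(x_i(b_i+d_i)\big)(\phi^y_t(x))\,dt$. The difference $X_t-\Phi_t^x(\xi)$ solves the linear equation with matrix $DF^y(\phi_t^y(x))$, forced by this martingale part and by a drift $O((\sigma+\varrho)\varrho)$. Therefore
\begin{equation}\label{eq:onestep}
X_T=\Phi_T^x(\xi)+K^{-1/2}\mathsf A(x)\gamma'+e,\quad P_T=\Phi_T^p(\xi)+e',\qquad |e|\le K^{-1/2-\alpha/3},\quad|e'|\le\varrho .
\end{equation}
Here $\gamma'$ is standard Gaussian, and $\mathsf A(x)$ is the positive square root of the covariance of $\int_0^TD\phi^y_{T-s}(\phi_s^y(x))\,dM_s$. This covariance is Lipschitz in $x$, and it is uniformly positive definite because the rates are positive.

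\emph{Iteration.} Iterate this coupling. We obtain vectors $\gamma_n'$ and errors $e_{n+1},e'_{n+1}$, where $\gamma_n'$ is independent of the $\sigma$-field $\mathcal F_n$ generated by $w_0$ and the first $n$ steps. With probability $1-o(1)$, the bounds in \eqref{eq:onestep} and $|\gamma_n'|\le\ln K$ hold at all $N$ steps. As long as they hold, put
\[
(\tilde x_0,\tilde p_0)=w_0,\qquad \tilde x_{n+1}=X_{(n+1)T}-e_{n+1},\qquad\tilde p_{n+1}=\Phi_T^p(\tilde x_n,\tilde p_n).
\]
By \eqref{eq:C1}, the map $(x,p)\mapsto\Phi_T^p(x,p)-p$ has Lipschitz constant $O(\sigma)$. Since $\sigma N\to0$, this gives $|\tilde p_n-P_{nT}|\le CN\varrho$. By construction, $(\tilde x_n,\tilde p_n)$ satisfies \eqref{eq:maps} with $\gamma_n$ replaced by
\[
\tilde\gamma_n:=\mathsf A(\tilde x_n)^{-1}\Big(\mathsf A(X_{nT})\gamma_n'+K^{1/2}\big[\Phi_T^x(\Xi_{nT})-\Phi_T^x(\tilde x_n,\tilde p_n)\big]\Big).
\]
The map $\Phi_T^x$ is $O(\sigma)$-Lipschitz in $p$, so the bracket is $O(K^{-1/2-\alpha/3}+\sigma N\varrho)$. Given $\mathcal F_n$, the vector $\tilde\gamma_n$ is thus Gaussian with mean $O(K^{-\alpha/3})$ and covariance $\mathrm{Id}+O(K^{-1/2})$. After the first failure of the bounds, put $\tilde\gamma_n=\gamma_n'$. The laws of $(w_0,\tilde\gamma_0,\dots,\tilde\gamma_{N-1})$ and $(w_0,\gamma_0,\dots,\gamma_{N-1})$ are then at total variation distance $O(NK^{-\alpha/3})$. A maximal coupling concludes the proof.
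\end{proof}

The next lemma is a volume estimate in the spirit of Bowen and Ruelle \cite{BR}, in which the frequencies are treated as additional central directions. Fix $y_*\in\Y$ and write $\phi$, $\cR$, $\mu$ for the objects attached to $y_*$. By (A2), we can fix an integer $T\ge t_0$ such that, on $\cR$,
\[
\|D\phi_T|_{E^s(x)}\|\le\tfrac13\kappa(x),\qquad\text{where}\quad\kappa(x):=1/\max\big\{1,\|(D\phi_T|_{E^c(x)})^{-1}\|\big\}.
\]

\begin{lemma}[volume of a tube]\label{lem:volume}
For every $\eta>0$ and every small enough $\delta>0$, the following holds for all $N$. Let $\bar x_0,\dots,\bar x_N\in\cR$ and $\mathbb B_n:=\{x:|x-\bar x_n|\le\delta\}\times\Sx$. Let $f_n:\mathbb B_n\to\R^D\times\Sx$ be maps such that $f_n-\phi_T\times\mathrm{id}$ has supremum norm and Lipschitz constant at most $\delta$. Let $\mathcal T$ be the set of $w_0$ whose orbit $w_{n+1}=f_n(w_n)$ satisfies $w_n\in\mathbb B_n$ for all $n\le N$. Then
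\[
\operatorname{vol}(\mathcal T)\le Ce^{\eta N}\prod_{n<N}J_T(\bar x_n)^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $\mathcal T\ne\emptyset$, so that $|\phi_T(\bar x_n)-\bar x_{n+1}|\le C\delta$. Let $\mathbb H$ be the direction of the affine hull of $\Sx$, and let $d:=D+\dim\mathbb H$. Let $\pi_n^s$ and $\pi_n^c$ be the projections associated with the splitting into $E^s(\bar x_n)\times\{0\}$ and $\hat E_n:=E^c(\bar x_n)\times\mathbb H$. Put $\kappa_n=\kappa(\bar x_n)$, and let $A_n:\hat E_n\to\hat E_{n+1}$ be the restriction of $\pi_{n+1}^c\circ(D\phi_T(\bar x_n)\times\mathrm{id})$.

Let $\eps>0$. For small $\delta$, the continuity of the splitting gives $\|A_n^{-1}\|^{-1}\ge\kappa_n-\eps$ and $|\det A_n|\ge(1-\eps)J_T(\bar x_n)$. Moreover, $\mathbb B_n$ is convex. So for $w,w'\in\mathbb B_n$, the vectors $v=w-w'$ and $v'=f_n(w)-f_n(w')$ satisfy
\[
|\pi_{n+1}^cv'-A_n\pi_n^cv|\le\eps|v|,\qquad|\pi^s_{n+1}v'|\le\tfrac13\kappa_n|\pi_n^sv|+\eps|v| .
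\]
As $\inf\kappa>0$, for small $\eps$ the inequality $|\pi_n^sv|\le|\pi_n^cv|$ implies
\[
|\pi_{n+1}^sv'|\le|\pi_{n+1}^cv'|\qquad\text{and}\qquad|A_n^{-1}\pi^c_{n+1}v'|\ge(1-C\eps)|\pi_n^cv| .
\]
Let $\mathcal T_0$ be a slice of $\mathcal T$ on which $\pi_0^s$ is constant, and let $\mathcal T_n$ be its image after $n$ steps. By induction, $|\pi_n^sv|\le|\pi_n^cv|$ for every difference $v$ of two points of $\mathcal T_n$. Hence $\pi_n^c$ is injective on $\mathcal T_n$, and $f_n$ induces a bijection from $\pi_n^c\mathcal T_n$ to $A_n^{-1}\pi_{n+1}^c\mathcal T_{n+1}$ whose inverse is $(1-C\eps)^{-1}$-Lipschitz. Consequently
\[
\operatorname{vol}(\pi_n^c\mathcal T_n)\le(1-C\eps)^{-d}\,|\det A_n|^{-1}\operatorname{vol}(\pi^c_{n+1}\mathcal T_{n+1}).
\]
The last set $\pi_N^c\mathcal T_N$ has bounded volume, and the angles of the splitting are bounded below. Multiply these inequalities, choose $\eps$ small, and integrate over the slices.
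\end{proof}

\begin{proposition}[averaging of the environment]\label{prop:avg}
Under (A1) and (A2), the map $y\mapsto\mu_y$ is weakly continuous. For every bounded continuous function $G(y,x)$,
\[
\sup_{y,\,\xi}\ \E\Big|\frac1L\int_0^LG(y,X_t)\,dt-\mu_y\big(G(y,\cdot)\big)\Big|\underset{K\to\infty}{\longrightarrow}0 .
\]
\end{proposition}

\begin{proof}
We prove the following claim. Along any sequence $K\to\infty$, if $y_K\to y_*$ and $\xi_K$ is a cluster around $y_K$ with densities in $U_1$, then $L^{-1}\int_0^LG(X_t)\,dt\to\mu_{y_*}(G)$ in probability, for every bounded continuous $G$.

This suffices. If $y_n\to y_*$, apply the claim to each fixed $y_n$, and then along a sufficiently fast diagonal sequence $K_n$. This gives $\mu_{y_n}(G)\to\mu_{y_*}(G)$. The uniform statement follows from the claim and the compactness of $\Y$.

\medskip\noindent\emph{Reduction to blocks close to $\cR$.} Put $G_T:=T^{-1}\int_0^TG\circ\phi_s\,ds$. By \eqref{eq:C1}--\eqref{eq:confine}, with probability tending to $1$, the sequence $(X_{nT})_{1\le n\le L/T}$ is a pseudo-orbit of $\phi_T$ in $U$ whose errors tend to $0$. Moreover, the time average of $G$ differs by $o(1)$ from the average of the $G_T(X_{nT})$.

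For each $\eps>0$, all sufficiently precise pseudo-orbits in $U$ have a bounded number of terms at distance at least $\eps$ from $\cR$. Otherwise the pigeonhole principle would give arbitrarily precise periodic pseudo-orbits through such terms, and hence a chain recurrent point outside $\cR$. We can therefore choose $\eps_K\to0$, with $\eps_K\ge K^{-1/2}$, so slowly that at most $(\ln K)^{1/4}$ terms are farther than $\eps_K$ from $\cR$.

Cut the sequence into blocks of $N$ steps. Their number is of order $(\ln K)^{1/2}$, so all but a vanishing fraction of them stay within $\eps_K$ of $\cR$. We use the Markov property at the start of each block, Lemma~\ref{lem:maps}, and the symmetry $G\mapsto-G$. It remains to show that, for every $\eta>0$ and arbitrary starting points in $U\times\Sx$, the event
\[
\mathcal B_K:=\Big\{|\gamma_n|\le\ln K\text{ and }\operatorname{dist}(x_n,\cR)\le2\eps_K\text{ for all }n\le N,\quad\frac1N\sum_{n<N}G_T(x_n)\ge\mu(G)+\eta\Big\}
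\]
has a probability tending to $0$ for the chain \eqref{eq:maps}.

\medskip\noindent\emph{The limit measure.} Suppose that $\P(\mathcal B_K)\ge c_0>0$ along a subsequence, and let $\mathbb Q_K=\P(\cdot\mid\mathcal B_K)$. Along a further subsequence, the measures $\nu_K:=N^{-1}\sum_{n<N}\mathbb Q_K(x_n\in\cdot)$ converge to a measure $\nu$ on $\cR$, with $\nu(G_T)\ge\mu(G)+\eta$. On $\mathcal B_K$ we have $|x_{n+1}-\phi_T(x_n)|\to0$ uniformly. Hence $\nu$ is $\phi_T$-invariant. For the same reason, for each $k$, the law $\nu_K^{(k)}$ of $(x_n,\dots,x_{n+k-1})$ under $\mathbb Q_K$, averaged over $n$, converges to the law of $(x,\phi_T(x),\dots,\phi_T^{k-1}(x))$ under $\nu$.

\medskip\noindent\emph{Its entropy.} Fix $\eta'>0$. Take $\delta$ as in Lemma~\ref{lem:volume} for $\eta'$, and so small that $\ln J_T$ varies by at most $\eta'$ between points of $\cR$ at distance at most $\delta$. Let $\mathcal P$ be a finite partition of $U$ into cells of diameter less than $\delta/2$ with $\nu$-null boundaries. For each cell $\mathsf c$ at distance less than $\delta/2$ from $\cR$, choose $\bar x(\mathsf c)\in\cR$ within $\delta$ of all its points.

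Condition on $(\gamma_n)$, with $|\gamma_n|\le\ln K$. For large $K$ the maps \eqref{eq:maps} satisfy the hypothesis of Lemma~\ref{lem:volume}, and $w_0$ has a density at most $CK^d$. So the sequence of cells visited by $(x_0,\dots,x_N)$ satisfies
\[
\mathbb Q_K(\mathsf c_0,\dots,\mathsf c_N)\le Cc_0^{-1}K^de^{\eta'N}\prod_{n<N}J_T(\bar x(\mathsf c_n))^{-1}.
\]
Let $H_K$ be the Shannon entropy of this sequence of cells under $\mathbb Q_K$. Take logarithms and expectations. Since $\ln K=o(N)$,
\[
\liminf H_K/N\ \ge\ \sum_{\mathsf c}\nu(\mathsf c)\ln J_T(\bar x(\mathsf c))-\eta'\ \ge\ \nu(\ln J_T)-2\eta' .
\]
For the upper bound we follow Misiurewicz's proof of the variational principle \cite[Chapter~8]{Walters}. Cut the sequence into words of length $k$, average over the $k$ possible offsets, and use the subadditivity and the concavity of the entropy. This gives $H_K\le(N/k)H_{\nu_K^{(k)}}(\mathcal P^k)+O_k(1)$, whence
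\[
\limsup H_K/N\le\frac1kH_\nu\Big(\bigvee_{j<k}\phi_T^{-j}\mathcal P\Big).
\]
Letting $k\to\infty$ and then $\eta'\to0$, we get $h_\nu(\phi_T)\ge\nu(\ln J_T)$.

\medskip\noindent\emph{Conclusion.} The measures $(\phi_s)_*\nu$ all have the same entropy for $\phi_T$. By the cocycle identity for $J$, they also give the same integral to $\ln J_T$. Their average $\bar\nu:=T^{-1}\int_0^T(\phi_s)_*\nu\,ds$ is invariant under the flow. As the entropy is affine,
\[
Th_{\bar\nu}(\phi_1)=h_\nu(\phi_T)\ge\nu(\ln J_T)=T\bar\nu(\ln J_1).
\]
By (A2), $\bar\nu=\mu$. This contradicts $\bar\nu(G)=\nu(G_T)\ge\mu(G)+\eta$.
\end{proof}

We now follow the frequency of one type $j$ in a species $i\in\mathcal I$. We drop $y$ from the notation, write $\bar G=\mu_y(G)$, and put $a_i:=(b_i+d_i)/x_i$. Introduce
\[
z^{(k)}:=Sp_{ik},\qquad z:=z^{(j)},\qquad\bar z:=\sum_{k\ne j}z^{(k)}=S-z,\qquad q:=\frac{z\bar z}S,\qquad\Delta:=\frac1{\bar z}\sum_{k\ne j}(j-k)z^{(k)} .
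\]
With $n_i=Kx_i$, the type $k$ has $n_iz^{(k)}/S$ individuals. A birth or a death of type $j$ changes $z$ by $\bar z/(n_i+1)$ or $-\bar z/(n_i-1)$. A birth or a death of another type of the species changes it by $-z/(n_i+1)$ or $z/(n_i-1)$. So for $x\in U_2$ the jumps of $z$ are $O(\sigma)$, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:moments}
\sum\text{rate}\times\text{jump}=\sigma q\big(\Delta g_i(x)+O(\sigma)\big),\qquad\sum\text{rate}\times\text{jump}^2=\sigma q\big(a_i(x)+O(\sigma)\big).
\end{equation}
In particular, the generator $\cL$ acts on $\psi_\theta(z):=1-e^{-\theta z}$ by
\begin{equation}\label{eq:exp}
\cL\psi_\theta=\sigma\theta\,qe^{-\theta z}\Big(\Delta g_i(x)-\frac\theta2a_i(x)+O(\sigma)\Big),
\end{equation}
uniformly for bounded $\theta>0$.

Let $\zeta$ be the first time at which \eqref{eq:confine} fails in one of the windows $[kL,(k+1)L]$. Let $\tau$ be the minimum of $\zeta$ and of the time at which $z$ is absorbed at $0$ or $S$. For each $K$ we have $\E\tau<\infty$, because finitely many states are available before $\zeta$ and the death rates are positive. The expected number of $k\ge0$ with $kL<\tau$ is at most $1+\E\tau/L$, so
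\begin{equation}\label{eq:zeta}
\P(\tau=\zeta)\le e^{-cK}(1+\E\tau/L).
\end{equation}

\begin{lemma}[averaging with a weight]\label{lem:weight}
Let $W$ be a function of the $z^{(k)}$ that vanishes when $z\in\{0,S\}$. Assume that $W$ is bounded, and Lipschitz in the variables $\ln(1+z^{(k)})$, with uniform constants. Then, for every continuous $G$,
\[
\Big|\E\int_0^\tau W_t\,\big(G(X_t)-\bar G\big)\,dt\Big|\le o(1)\,\E\int_0^\tau|W_t|\,dt+C\sqrt{\sigma L}\,(\E\tau+L).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moments} applied to the type $k$, the drift and the quadratic variation rate of $\ln(1+z^{(k)})$ are $O(\sigma)$. Hence $\E|W_{t\wedge\zeta}-W_0|\le C\sqrt{\sigma L}$ for $t\le L$. Recall that $W$ vanishes after absorption and that $\P(\zeta\le L)\le e^{-cK}$. Replacing $W_t$ by $W_0$ and using Proposition~\ref{prop:avg}, we get
\[
\Big|\E\int_0^{L\wedge\tau}W_t\big(G(X_t)-\bar G\big)dt\Big|\le o(L)|W_0|+CL\sqrt{\sigma L}
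\le o(1)\,\E\int_0^{L\wedge\tau}|W_t|\,dt+C'L\sqrt{\sigma L}.
\]
Apply this at each time $kL<\tau$ and sum over $k$.
\end{proof}

\begin{lemma}[absorption time]\label{lem:time}
Suppose that species $i\in\mathcal I$ has at least two types, and that $j$ is the largest or the smallest of them. Then
\[
\E\tau\le C\min(z_0,1)\,\frac{\ln K}\sigma .
\]
\end{lemma}

\begin{proof}
Before $\tau$, we have $z,\bar z\ge c\sigma$, the sign of $\Delta$ is constant, and $1\le|\Delta|\le2R$. Put $\underline z:=\min(z,\bar z,1)$. We use three test functions.

\emph{First function.} As $a_i\ge c$, \eqref{eq:exp} gives $\cL\psi_{\theta_0}\le0$ for a large constant $\theta_0$. Thus
\begin{equation}\label{eq:t1}
\E\psi_{\theta_0}(z_\tau)\le\psi_{\theta_0}(z_0)\le C\min(z_0,1).
\end{equation}

\emph{Second function.} Let $\chi(z):=z\ln(1+1/z)$, with $\chi(0)=0$. It satisfies
\[
0\le\chi\le1,\qquad 0\le\chi'(z)\le\ln(1+1/z),\qquad\chi''(z)=-\frac1{z(1+z)^2}.
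\]
Put $\Psi(z):=\chi(z)+\chi(\bar z)$. Since $q\le\min(z,\bar z)$, the drift of $z$ contributes at most $C\sigma\chi(\min(z,\bar z))$ to $\cL\Psi$. The remaining second-order terms are nonpositive, by concavity. If $z\le1$, births of type $j$ occur at rate at least $cz/\sigma$ and increase $z$ by an amount between $c\sigma$ and $Cz$. Their second-order contribution is therefore at most $-c\sigma$. The same holds for births of the other types if $\bar z\le1$. Finally $\chi(\min(z,\bar z))\le\eps+C_\eps\underline z$ for every $\eps>0$. Altogether, before $\tau$,
\[
\cL\Psi\le-c\sigma+C\sigma\underline z .
\]
By concavity and monotonicity, $\chi(S)\le\Psi(z)\le\chi(S)+\chi(z)$. Dynkin's formula then yields
\begin{equation}\label{eq:t2}
c\sigma\,\E\tau\le\chi(z_0)+C\sigma\,\E\int_0^\tau\underline z_t\,dt .
\end{equation}

\emph{Third function.} For a constant $B\ge1$, let $\ell(z):=\ln(B+z)-\ln(B+\bar z)$ and
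\[
W:=q\,\Delta\,\ell'(z)=\frac{2B+S}S\cdot\frac z{B+z}\cdot\frac{\sum_{k\ne j}(j-k)z^{(k)}}{B+\bar z}.
\]
This function is bounded and $|\partial W/\partial z^{(k)}|\le C/(1+z^{(k)})$, so Lemma~\ref{lem:weight} applies to it. It has a constant sign, and $|W|\ge\underline z/(2B+2)$. Since $|\ell''|\le\ell'/B$ and $|\Delta|\ge1$, \eqref{eq:moments} gives
\[
\cL\ell=\sigma W\big(g_i(x)+O(\sigma+1/B)\big),
\]
with a constant independent of $B$. By (A3) and continuity, $|\bar g_i|$ is bounded below on $\Y$. Fix $B$ large. Dynkin's formula and Lemma~\ref{lem:weight} give
\begin{equation}\label{eq:t3}
c\sigma\,\E\int_0^\tau\underline z_t\,dt\le\big|\E\ell(z_\tau)-\ell(z_0)\big|+C\sigma\sqrt{\sigma L}\,(\E\tau+L).
\end{equation}

On $[0,S]$ we have $0\le\ell(z)-\ell(0)\le C\psi_{\theta_0}(z)\ln K$. By \eqref{eq:t1}, the first term on the right of \eqref{eq:t3} is at most $C\min(z_0,1)\ln K$. So is $\chi(z_0)$, because $z_0\ge c\sigma$. Combining \eqref{eq:t2} and \eqref{eq:t3},
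\[
\sigma\,\E\tau\le C\min(z_0,1)\ln K+C\sigma\sqrt{\sigma L}\,(\E\tau+L).
\]
Since $L\sqrt{\sigma L}\to0$ and $z_0\ge c\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:haldane}]
Take $j=h$. Then $\Delta=h$ and $z_0=\sigma/x_i$. Lemma~\ref{lem:time} gives $\E\tau\le C\ln K$. The bound on the coexistence time follows from Markov's inequality and \eqref{eq:zeta}.

Let $\eta>0$ and let $\theta$ vary in a compact subset of $[\eta,\infty)$. Apply Dynkin's formula to \eqref{eq:exp}, and Lemma~\ref{lem:weight} to the weight $W=qe^{-\theta z}\ge0$. As $\sqrt{\sigma L}\,(\E\tau+L)\to0$, we obtain
\[
\E\psi_\theta(z_\tau)-\psi_\theta(z_0)=\sigma\theta\Big(h\bar g_i-\frac\theta2\bar a_i+o(1)\Big)\E\int_0^\tau W_t\,dt+o(\sigma).
\]
By \eqref{eq:zeta} and $S\ge K^\alpha$, the left-hand side equals $\pi_K-\theta\sigma/x_i+o(\sigma)$. Put $\theta_*:=2(h\bar g_i)^+/\bar a_i$. For $\theta=\theta_*+\eta$, the factor in parentheses is negative for large $K$, so $\pi_K\le(\theta_*+\eta)\sigma/x_i+o(\sigma)$. If $\theta_*\ge2\eta$, the choice $\theta=\theta_*-\eta$ makes it positive and gives the matching lower bound. Otherwise we use $\pi_K\ge0$. As $\eta$ is arbitrary, $\pi_K=\theta_*\sigma/x_i+o(\sigma)$.

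Finally, the derivatives of $\ln x_i$ and of $1/x_i$ along the flow have zero mean under the invariant measure $\mu_y$. This means that
\begin{equation}\label{eq:identities}
\mu_y(b_i)=\mu_y(d_i),\qquad\mu_y(b_i/x_i)=\mu_y(d_i/x_i).
\end{equation}
Hence $\bar a_i=2\mu_y(b_i/x_i)=2\mu_y(b_i)/N_i^e$, which gives \eqref{eq:haldane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We restore mutations by marking each birth as a mutation with the prescribed probability. Up to the next mark, the process coincides with the mutation-free one. Put
\[
r:=\lceil9/\alpha\rceil,\qquad R:=rh_0,\qquad L':=L\lceil K^{\alpha/2}/\sigma\rceil .
\]
In a cluster with densities in $U_2$, the total mutation rate lies between $cKu$ and $CKu$. By \eqref{eq:scaling},
\begin{equation}\label{eq:small}
KuL=o(\sigma),\qquad KuL'\le2LK^{-\alpha/2}.
\end{equation}

\medskip\noindent\textbf{(a) Rounds.} A round starts, say at time $0$, from a monomorphic population with trait vector $y\in\Y$ and densities in $U$. Let $\mathsf m$ be the time of the first mutation. The round ends at the first of the times $\mathsf m+kL$, $k\ge1$, at which the population is monomorphic. It \emph{fails}, and is stopped, as soon as one of the following happens:
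\begin{enumerate}
\item[(F1)] \eqref{eq:confine} is violated in one of the windows of length $L$, counted from $0$ until $\mathsf m$, and from $\mathsf m$ afterwards;
\item[(F2)] the $(r+1)$-th mutation of the round occurs;
\item[(F3)] the round has not ended at time $\mathsf m+rL'$.
\end{enumerate}
In case of an earlier failure, $\mathsf m$ denotes the failure time. Until failure, the population is a cluster around $y$, $X_{\mathsf m}\in U_1$, and the round ends with densities in $U$.

The expected number of windows is at most $C(1/(Ku)+L')$. By \eqref{eq:scaling}, (F1) thus has probability at most $e^{-cK}$. By \eqref{eq:small}, (F2) has probability at most $(CKu\,rL')^r\le K^{-3}$.

For (F3), consider the mutation-free process started from a cluster with at most $D+r$ types. Apply Lemma~\ref{lem:time} to the largest type of a polymorphic species, wait for the end of the current window, and repeat. Each stage removes at least one type, so there are at most $r$ stages. By Markov's inequality and \eqref{eq:zeta}, the population is monomorphic at time $L'$ with probability at least $1-K^{-\alpha/2}$. A mutation occurs during this time with probability at most $CKuL'$. So the round goes on through each successive block of length $L'$ with conditional probability at most $K^{-\alpha/3}$, and (F3) has probability at most $K^{-3}$. In total, a round fails with probability at most $3K^{-3}$.

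\medskip\noindent\textbf{(b) Mean effect of a round.} Let $\mathsf t$ be the duration of the round and $Y'$ the final trait vector, with $Y'=y$ in case of failure. The bounds on the mutation rate and $\mathsf t-\mathsf m\le rL'=o(1/(Ku))$ give
\begin{equation}\label{eq:duration}
\E[\lambda_K\mathsf t]\ge c\sigma^2,\qquad\E[(\lambda_K\mathsf t)^2]\le C\sigma^4 .
\end{equation}
Apply Proposition~\ref{prop:avg} at each time $kL<\mathsf m$. The corresponding window contains a mutation or a failure with conditional probability $o(1)$. Summing over $k$, we get for every continuous $G(y,x)$
\begin{equation}\label{eq:occupation}
\E\int_0^{\mathsf m}G(y,X_t)\,dt=\bar G\,\E\mathsf m+o\big(1/(Ku)\big),
\end{equation}
and the same holds with $\mathsf t$ in place of $\mathsf m$.

By Lemma~\ref{lem:time}, the first mutant is lost or fixed after a mean time $O(\ln K)$. So the round contains a second mutation with probability $O(KuL)=o(\sigma)$. Since $|Y'-y|\le C\sigma$, such rounds and the failed ones contribute $o(\sigma^2)$ to $\E[Y'-y]$. In the other rounds, the trait changes exactly when the first mutant is fixed.

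Before $\mathsf m$, mutants of step $h$ appear in species $i$ at rate $KuX_{i,t}\,b_i(X_t)\,m_i(y_i,h)$. The compensation formula and Proposition~\ref{prop:haldane} give
\[
\E[Y_i'-y_i]=\E\int_0^{\mathsf m}\sum_hKuX_{i,t}\,b_i(X_t)\,m_i(y_i,h)\;\sigma h\;\frac{\sigma(h\bar g_i)^+N_i^e}{\mu_y(b_i)\,X_{i,t}}\,dt+o(\sigma^2).
\]
The density $X_{i,t}$ cancels. By \eqref{eq:occupation} with $G=b_i$, and since $\P(Y'\ne y)\le C\sigma$,
\begin{equation}\label{eq:drift}
\E\big[Y'-y-V(y)\lambda_K\mathsf t\big]=o(\sigma^2),\qquad\E|Y'-y|^2\le C\sigma^3 .
\end{equation}

\medskip\noindent\textbf{(c) Conclusion.} Concatenate the rounds. Let $Y_n$ be the trait vector after $n$ rounds and $s_n/\lambda_K$ the elapsed time. We stop at the first failure, or when $Y_n\notin\Y$, or after $\lceil C_1\sigma^{-2}\rceil$ rounds, for a large constant $C_1$. Since $\sigma^{-2}\le K^2$, a failure occurs with probability $O(1/K)$.

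Consider the two sums
\[
Y_n-y_0-\sum_{k<n}V(Y_k)(s_{k+1}-s_k),\qquad\int_0^{s_n}G\big(X(s/\lambda_K)\big)ds-\sum_{k<n}\mu_{Y_k}(G)(s_{k+1}-s_k).
\]
By \eqref{eq:duration}--\eqref{eq:drift}, their increments have conditional means $o(\sigma^2)$ and conditional second moments $O(\sigma^3)$. By Doob's inequality, both tend to $0$ in probability, uniformly in $n$. In the same way, \eqref{eq:duration} gives $\max_n(s_{n+1}-s_n)\to0$ and $s_n\ge c\sigma^2n-o(1)$ in probability. For large $C_1$, the bound on the number of rounds is therefore not reached before time $t_*$.

The step function $Y(t):=Y_n$, $s_n\le t<s_{n+1}$, thus satisfies $Y(t)=y_0+\int_0^tV(Y(s))\,ds+o(1)$ uniformly, until $t_*$ or its exit from $\Y$. As $V$ is continuous, the Arzel\`a--Ascoli theorem shows that $Y$ is uniformly close to a solution of \eqref{eq:CE} on this interval. The solutions form a compact set and stay away from $\partial\Y$ on $[0,t_*]$. So, with probability tending to $1$, there is no exit before $t_*$.

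During the round that starts from $Y_n$, all traits are within $R\sigma$ of $Y_n$ and the densities stay in $U_2$. This proves (i). Statement (ii) follows from the second sum and the continuity of $y\mapsto\mu_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
(a) Take $E^s=\{0\}$, so that $\mu(\ln J_1)=\mu(\operatorname{div}F^y)$ for the unique invariant measure $\mu$. If this number were positive, then by unique ergodicity the volume of $\phi_t^y(U)$ would tend to infinity, contradicting (A1). Hence \eqref{eq:pesin} holds.

(b) Let $E^c$ be the sum of the unstable bundle and the flow direction. On a basic set of a $\mathcal C^2$ flow, the functional $h_\mu(\phi_1^y)-\mu(\ln J_1)$ has a unique maximiser. Its maximum is $0$ if the set is an attractor, in which case the maximiser is the SRB measure, and it is negative otherwise \cite{BR}. The same is immediate for equilibria and cycles. As the functional is affine, (A2) follows.

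(c) By definition, the equilibria are hyperbolic, and there is a splitting as in (A2) such that areas in $E^c$ are uniformly expanded. At an equilibrium, $h_\mu=0<\mu(\ln J_1)$. For any other ergodic measure, the Lyapunov exponents in $E^c$ are $0$, along the flow, and positive numbers. So $\mu(\ln J_1)$ is the sum of the positive exponents, and $h_\mu\le\mu(\ln J_1)$ by Ruelle's inequality. Hence \eqref{eq:pesin} holds exactly for the measures that satisfy Pesin's entropy formula. A transitive singular hyperbolic attractor of a $\mathcal C^2$ flow carries exactly one such measure, its SRB measure \cite[Appendix~B]{CYZ}; see also \cite{APPV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
By the Cauchy--Schwarz inequality, $\mu_y(b_i)^2\le\mu_y(x_ib_i)\,\mu_y(b_i/x_i)$, with equality only if $x_i$ is almost surely constant. By \eqref{eq:identities}, $b_i$ may be replaced by $d_i$ in the definition of $N_i^e$, which gives the last statement.
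\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abrams} P.A. Abrams. The evolution of predator--prey interactions: theory and evidence. \emph{Annu. Rev. Ecol. Syst.} 31:79--105, 2000.
\bibitem{APPV} V. Ara\'ujo, M.J. Pacifico, E. Pujals and M. Viana. Singular-hyperbolic attractors are chaotic. \emph{Trans. Amer. Math. Soc.} 361:2431--2485, 2009.
\bibitem{BBC} M. Baar, A. Bovier and N. Champagnat. From stochastic, individual-based models to the canonical equation of adaptive dynamics in one step. \emph{Ann. Appl. Probab.} 27:1093--1170, 2017.
\bibitem{BMST} S. Billiard, C. Mian, C. Smadi and A. T\'obi\'as. Mutant invasion in stochastic individual-based models with cyclic resident dynamics. arXiv:2610.40466, 2026.
\bibitem{BK} A. Bovier and A. Kraut. Stochastic individual-based models. arXiv:2607.11520, 2026.
\bibitem{BR} R. Bowen and D. Ruelle. The ergodic theory of Axiom A flows. \emph{Invent. Math.} 29:181--202, 1975.
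\bibitem{CG} Y. Cai and S.A.H. Geritz. Resident-invader dynamics of similar strategies in fluctuating environments. \emph{J. Math. Biol.} 81:907--959, 2020.
\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich. The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting. \emph{Ergodic Theory Dynam. Systems} 35:737--761, 2015.
\bibitem{CH} N. Champagnat and V. Hass. Convergence of individual-based models with small and frequent mutations to the canonical equation of adaptive dynamics. \emph{Ann. Appl. Probab.} 35, 2025.
\bibitem{CM} N. Champagnat and S. M\'el\'eard. Polymorphic evolution sequence and evolutionary branching. \emph{Probab. Theory Related Fields} 151:45--94, 2011.
\bibitem{Cheng} K.-S. Cheng. Uniqueness of a limit cycle for a predator--prey system. \emph{SIAM J. Math. Anal.} 12:541--548, 1981.
\bibitem{Conley} C. Conley. \emph{Isolated Invariant Sets and the Morse Index}. American Mathematical Society, 1978.
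\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang. Empirical measures of partially hyperbolic attractors. \emph{Comm. Math. Phys.} 375:725--764, 2020. arXiv:1811.12472.
\bibitem{DR} F. Dercole and S. Rinaldi. \emph{Analysis of Evolutionary Processes}. Princeton University Press, 2008.
\bibitem{DL} U. Dieckmann and R. Law. The dynamical theory of coevolution: a derivation from stochastic ecological processes. \emph{J. Math. Biol.} 34:579--612, 1996.
\bibitem{EsserKraut} M. Esser and A. Kraut. Effective growth rates in a periodically changing environment: from mutation to invasion. \emph{Stochastic Process. Appl.} 184:104598, 2025.
\bibitem{EK} S.N. Ethier and T.G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Ewens} W.J. Ewens. The probability of survival of a new mutant in a fluctuating environment. \emph{Heredity} 22:438--443, 1967.
\bibitem{FG} R. Ferri\`ere and M. Gatto. Lyapunov exponents and the mathematics of invasion in oscillatory or chaotic populations. \emph{Theor. Popul. Biol.} 48:126--171, 1995.
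\bibitem{GGJP} S.A.H. Geritz, M. Gyllenberg, F.J.A. Jacobs and K. Parvinen. Invasion dynamics and attractor inheritance. \emph{J. Math. Biol.} 44:548--560, 2002.
\bibitem{HHW} S.B. Hsu, S.P. Hubbell and P. Waltman. Competing predators. \emph{SIAM J. Appl. Math.} 35:617--625, 1978.
\bibitem{Kifer} Y. Kifer. \emph{Random Perturbations of Dynamical Systems}. Birkh\"auser, 1988.
\bibitem{Kimura} M. Kimura. On the probability of fixation of mutant genes in a population. \emph{Genetics} 47:713--719, 1962.
\bibitem{Kurtz} T.G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6:223--240, 1978.
\bibitem{MNG} J.A.J. Metz, R.M. Nisbet and S.A.H. Geritz. How should we define `fitness' for general ecological scenarios? \emph{Trends Ecol. Evol.} 7:198--202, 1992.
\bibitem{MPP} C.A. Morales, M.J. Pacifico and E.R. Pujals. Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers. \emph{Ann. of Math.} 160:375--432, 2004.
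\bibitem{OW} S.P. Otto and M.C. Whitlock. The probability of fixation in populations of changing size. \emph{Genetics} 146:723--733, 1997.
\bibitem{Prodhomme} A. Prodhomme. Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861, 2020.
\bibitem{RWM} D.A. Rand, H.B. Wilson and J.M. McGlade. Dynamics and evolution: evolutionarily stable attractors, invasion exponents and phenotype dynamics. \emph{Philos. Trans. R. Soc. Lond. B} 343:261--283, 1994.
\bibitem{RD} J. Ripa and U. Dieckmann. Mutant invasions and adaptive dynamics in variable environments. \emph{Evolution} 67:1279--1290, 2013.
\bibitem{Tucker} W. Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.} 2:53--117, 2002.
\bibitem{Walters} P. Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.
\end{thebibliography}

\end{document}
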